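# Aging during Diffusive Coalescence of Droplets: Exact decay exponent of the autocorrelation and an upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the order-parameter autocorrelation in phase separation driven by Brownian coalescence of droplets. Simulations of a Lennard-Jones fluid in this regime gave a power-law decay in $x=\ell/\ell_w$, the ratio of domain sizes at the observation and waiting times, with exponent $\lambda\simeq6.6$. We consider the dilute limit, with Smoluchowski's constant collision kernel and size-dependent Stokes-Einstein diffusivities, and map its fluctuation equations onto a survival problem for a jump process. This gives $\lambda=d+2$ exactly in dimension $d\ge3$, with two-sided bounds on the amplitude and a relative correction $O(x^{-2})$. For arbitrary volume fraction and the true contact rule, we derive a sum rule which, under stated scaling hypotheses, gives $\lambda\le d+2$. The exponent of this mechanism in $d=3$ is thus 5 in the dilute theory, and under these hypotheses it never exceeds 5. A small amplitude accounts for a steeper apparent decay: over the simulated window the asymptotic law gives, without fitting, an average exponent between 6.0 and 6.8.

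## I. Introduction

Domains in a phase-separating system typically grow as [1]
$$\ell(t)\sim t^\alpha. \tag{1}$$
When the minority phase of a fluid forms separate droplets, these diffuse and merge on contact. This is the Binder-Stauffer (BS) mechanism, for which $\alpha=1/d$ [2,3].

The memory of the pattern is measured by the autocorrelation of the order parameter $\psi$,
$$C_{\rm ag}(t,t_w)=\langle\psi(\vec r,t)\psi(\vec r,t_w)\rangle-\langle\psi\rangle^2. \tag{2}$$
Fisher and Huse (FH) [4] proposed that
$$C_{\rm ag}\sim x^{-\lambda},\qquad x=\ell/\ell_w, \tag{3}$$
with $\ell_w=\ell(t_w)$ and $d/2\le\lambda\le d$. Yeung, Rao and Desai (YRD) [5] showed that $\lambda\ge(d+\beta)/2$ if the scaled structure factor vanishes as $k^\beta$ at small wave number.

For droplets, Roy, Bera, Majumder and Das [6] found $\lambda\simeq6.6$ by molecular dynamics (MD) in $d=3$. This violates the FH upper bound and lies far above the lower bounds. It remains the reference value, for instance in a recent study of bubbles [7]. We know of no calculation of $\lambda$ for the BS mechanism, nor of an upper bound that applies to it.

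Related results exist for other conserved dynamics. At fixed $t_w$ the ultimate decay has exponent $d$ [8], and a faster decay precedes it when $t_w$ is large [5,9]. Sire [10] showed that the faster decay has exponent $d+2$ in the large-$n$ $O(n)$ model quenched to its critical point. By matching length scales he conjectured $d+2$ for all critical quenches and $d+4$ below the critical point. The latter value, 7 in $d=3$, is close to the MD result.

In the theory of aggregation, van Dongen set up the equations for spatial fluctuations [11] and obtained two-time correlations for size-independent reaction and diffusion constants [12]. The mass density then obeys a closed diffusion equation. That closure fails for droplets, whose slowing down with size is what fixes $\alpha$.

In this work we keep the size dependence of the mobility and obtain $\lambda=d+2$ in the dilute limit. We then show that $d+2$ is an upper bound at every volume fraction, given dynamic scaling. Section II defines the model and the method. Section III contains the derivations and a comparison with the MD results. Section IV gives a summary and the open points.

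## II. Model and Methods

Spherical droplets with volumes $v_i$ and centers $\vec r_i$ occupy a fraction $\phi$ of a large volume $V$, in $d\ge3$. They perform independent Brownian motions with the Stokes-Einstein diffusivity
$$D(v)=D_0v^{-\gamma},\qquad \gamma=1-2/d. \tag{4}$$
Droplets that touch are replaced by one sphere of the same total volume at their center of mass. We set $\psi=1$ in the liquid and $\psi=0$ in the vapor. The convention $\psi=\pm1$ multiplies all correlations by 4.

In terms of the Fourier components of $\psi-\phi$,
$$G(k;t,t_w)=\frac1V\langle\psi_{\vec k}(t)\psi_{-\vec k}(t_w)\rangle,\qquad C_{\rm ag}=\int\frac{d^dk}{(2\pi)^d}\,G. \tag{5}$$
The structure factor is $S(k,t)=G(k;t,t)$, and $c(v,t)$ denotes the mean number density of droplets of volume $v$.

For small $\phi$, $c$ obeys Smoluchowski's equation [13]. In $d=3$ the collision kernel is $4\pi(D+D')(R+R')$, where $R$ and $R'$ are the radii. For equal droplets it is $K=16\pi DR$, which does not depend on size. For a radius ratio of 2 it is only 12.5% larger. As in the classical theory of the growth law [3,13], we use a constant kernel $K$ in the dilute limit.

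With the unit of time chosen so that $K\phi/2=1$, the scaling solution is
$$c(v,t)=\phi\,t^{-2}e^{-v/t}. \tag{6}$$
It attracts all initial distributions of finite total volume [14]. The mean droplet volume equals $t$, so $x=(t/t_w)^{1/d}$. We define the diffusion length $\Lambda$ and two wave-number variables by
$$\Lambda^2=D_0t^{1-\gamma},\qquad q=D_0k^2,\qquad \kappa=k^2\Lambda^2=qt^{1-\gamma}. \tag{7}$$
Note that $\Lambda\propto\ell$ and $(t_w/t)^{1-\gamma}=x^{-2}$. In $d=3$, the expression for $K$ gives $\Lambda^2=R^2/(6\phi)$, with $R$ the radius of the mean droplet.

A region of size $\Lambda$ therefore holds of order $\phi^{-1/2}$ droplets in $d=3$. For small $\phi$ the droplets are point-like on this scale, and their fluctuations are described by the leading order of van Kampen's expansion [11,15]. We write that description in a convenient form.

For a function $f(v,s)$ of volume and time, let $\Phi_{\vec k}[f]=\sum_if(v_i,s)e^{-i\vec k\cdot\vec r_i}$, so that $\psi_{\vec k}=\Phi_{\vec k}[v]$. Diffusion damps each term at the rate $Dk^2$. A merger of volumes $v$ and $u$ changes the sum by a phase factor times
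$$\Delta_f(v,u)=f(v+u)-f(v)-f(u).$$
Linearizing the merger rate about Eq. (6) gives, for $\vec k\ne0$,
$$d\Phi_{\vec k}[f]=\Phi_{\vec k}[\partial_sf+\mathcal Af]\,ds+dW_{\vec k}[f], \tag{8}$$
$$\mathcal Af(v)=-qv^{-\gamma}f(v)+K\int\Delta_f(v,u)\,c(u,s)\,du. \tag{9}$$
The noise comes from the Brownian steps and the discreteness of the mergers. It is white in time, and $V^{-1}\langle dW_{\vec k}[f]\,dW_{-\vec k}[h]\rangle=\mathcal N_s(f,h)\,ds$ with
$$\mathcal N_s(f,h)=2q\int v^{-\gamma}fh\,c\,dv+\frac K2\iint\Delta_f\Delta_h\,c(v,s)c(u,s)\,dv\,du. \tag{10}$$
At an initial time $t_0$ the droplets form a Poisson configuration with density $c(v,t_0)$. Equations (6) and (8)-(10) define the *dilute model*. We make no further approximation in analyzing it.

Let $f_t(v,s)$ solve the adjoint problem
$$-\partial_sf_t=\mathcal Af_t,\qquad f_t(v,t)=v, \tag{11}$$
and let $f_w$ be the solution with $t_w$ in place of $t$. For these functions the drift in Eq. (8) vanishes. Hence, for $t\ge t_w$,
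$$G=\int f_t(v,t_0)f_w(v,t_0)\,c(v,t_0)\,dv+\int_{t_0}^{t_w}\mathcal N_s(f_t,f_w)\,ds. \tag{12}$$

Adjoint equations and cumulative distributions are established tools for Smoluchowski's equation [16,17]. The observation used here is that $\partial_vf_t$ is a probability, even with the size-dependent diffusion term present.

## III. Results

We first state the result for the dilute model. There is a positive function $g(\kappa)$, decaying faster than any power, such that for every $n$ and all $t_0\le t_w\le t/2$,
$$G(k;t,t_w)=(S_0+\sigma_wk^2)\left[g(\kappa)+O\!\left(x^{-2}(1+\kappa)^{-n}\right)\right]. \tag{13}$$
Here
$$S_0=2\phi t_0,\qquad \sigma_w=2\Gamma(2-\gamma)\,\phi D_0\left(t_w^{2-\gamma}-t_0^{2-\gamma}\right). \tag{14}$$
In the aging limit $t_0/t_w\to0$ this yields
$$\boxed{C_{\rm ag}=A\,x^{-(d+2)}\left[1+O(x^{-2})\right],\qquad 0<A<\infty.} \tag{15}$$

In the derivation, the constants implied by $O$ and $\lesssim$ depend only on $d$ and $n$. We use the weights
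$$w_m(\xi)=\xi^{-\gamma}(1+\xi)^m,$$
which satisfy $(1+\xi)^{m-1}\le w_m(\xi)$.

*A survival problem.* Put $f_t(v,s)=\int_0^vp(y,s)\,dy$. Differentiating Eq. (11) with respect to $v$ gives
$$-\partial_sp=\frac2{s^2}\int_0^\infty[p(v+u)-p(v)]\,e^{-u/s}du+qv^{-\gamma}\left[\frac\gamma v\int_0^vp(y)\,dy-p(v)\right], \tag{16}$$
with $p(v,t)=1$. Conversely, a bounded solution of Eq. (16) integrates to a solution of Eq. (11).

Equation (16) is the backward equation of a process $X>0$ with two kinds of moves:

1. At time $s$, $X$ jumps up by $u$ with rate density $2s^{-2}e^{-u/s}$, whatever its current value.
2. At rate $qX^{-\gamma}$ an "event" occurs. With probability $1-\gamma$ the process is killed. Otherwise $X$ is redrawn uniformly from $(0,X)$.

Each event kills with a fixed positive probability, so only finitely many occur and the process is well defined. Thus $p(v,s)$ is the probability that the process started from $v$ at time $s$ survives until $t$. We write $\mathbb E$ for averages over this process.

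Let $Y_{s,s'}$ be the sum of the upward jumps between $s$ and $s'$. Its Laplace transform is
$$\mathbb E\,e^{-zY_{s,s'}}=\exp\left(-\int_s^{s'}\frac{2z\,d\tau}{1+z\tau}\right)=\left(\frac{1+zs}{1+zs'}\right)^2.$$
With $\epsilon=s/s'$, the variable $y=Y_{s,s'}/s'$ therefore has the density
$$\epsilon^2\delta(y)+\left[2\epsilon(1-\epsilon)+(1-\epsilon)^2y\right]e^{-y}. \tag{17}$$

Let $Z_s$ have the volume-weighted size distribution $vs^{-2}e^{-v/s}$. Its Laplace transform is $(1+zs)^{-2}$, and $\mathbb EZ_s^a=\Gamma(2+a)s^a$. For independent $Z_s$ and $Y_{s,s'}$, the sum $Z_s+Y_{s,s'}$ is distributed as $Z_{s'}$.

*Bounds on the survival probability.* Events can only lower $X$, so $X\le v+Y_{s,s'}$ at time $s'$, with equality until the first event. The process survives if no event occurs, and its killing rate is at least $(1-\gamma)q(v+Y_{s,s'})^{-\gamma}$. Conditioning on the upward jumps gives
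$$\mathbb E\,e^{-qI}\le p(v,s)\le\mathbb E\,e^{-(1-\gamma)qI},\qquad I=\int_s^t(v+Y_{s,s'})^{-\gamma}ds'. \tag{18}$$

By Eq. (17), $\mathbb E(v+Y_{s,s'})^{-\gamma}\le(s/s')^2v^{-\gamma}+\Gamma(1-\gamma)s'^{-\gamma}$. The lower bound in Eq. (18) then gives
$$0\le1-p(v,s)\le q\,\mathbb EI\lesssim qt^{1-\gamma}\,w_1(v/s). \tag{19}$$

For $s\le t/2$ we have $qI\ge(\kappa/2)/[1+(v+Y_{s,t})/t]$. All moments of $Y_{s,t}/t$ are bounded uniformly in $s$. Using $e^{-a}\lesssim(1+a)^{-n}$ in the upper bound, we get
$$p(v,s)\lesssim(1+\kappa)^{-n}(1+v/t)^n,\qquad s\le t/2. \tag{20}$$

*Loss of memory of the starting volume.* We claim that if $|h(y)|\le w_m(y/s')$ and $s\le s'$, then
$$\left|\mathbb E\,h(v+Y_{s,s'})-\mathbb E\,h(Z_{s'})\right|\lesssim\frac s{s'}\,w_{m+2}(v/s). \tag{21}$$
To see this, put $\xi=v/s$ and $\eta=v/s'=\epsilon\xi$. There are three contributions.

- The atom in Eq. (17) contributes at most $\epsilon^2w_m(\eta)\le\epsilon\,w_m(\xi)$.
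- The rest of Eq. (17) differs from $ye^{-y}$ by at most $2\epsilon(1+y)e^{-y}$. Replacing $Y_{s,s'}$ by $Z_{s'}$ in this part costs $O(\epsilon(1+\xi)^m)$.
- The shift by $v$ is removed using
$$\mathbb E\,h(v+Z_{s'})-\mathbb E\,h(Z_{s'})=-\int_0^\eta da\int_0^\infty h\big(s'(y+a)\big)(1-y)e^{-y}dy,$$
which is $O(\epsilon(1+\xi)^{m+1})$.

Their sum is bounded as in Eq. (21).

Now let $T=t/2$, and treat the last term of Eq. (16) as a source. For $s\le T$,
$$p(v,s)=\mathbb E\,p(v+Y_{s,T},T)-q\int_s^T\mathbb E\,b(v+Y_{s,s'},s')\,ds', \tag{22}$$
where $b(y,s')=y^{-\gamma}[p(y,s')-\gamma f_t(y,s')/y]$. Equation (20) implies
$$p(y,T)\lesssim(1+\kappa)^{-n}w_{n+1}(y/T),\qquad |b(y,s')|\lesssim(1+\kappa)^{-n}s'^{-\gamma}w_n(y/s').$$
Since $\gamma<1$, we may define
$$g=\mathbb E\,p(Z_T,T)-q\int_0^T\mathbb E\,b(Z_{s'},s')\,ds'=\lim_{s\to0}\mathbb E\,p(Z_s,s). \tag{23}$$
The second equality follows by averaging Eq. (22) over $v=Z_s$. Rescaling volumes and times by $t$ shows that $g$ depends only on $\kappa$. By Eq. (20), $g\lesssim(1+\kappa)^{-n}$.

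Subtracting Eq. (23) from Eq. (22) and applying Eq. (21),
$$|p(v,s)-g|\lesssim\frac{w_{n+3}(v/s)}{(1+\kappa)^n}\left[\frac st+q\int_s^T\frac{s\,ds'}{s'^{1+\gamma}}+qs^{1-\gamma}\right].$$
The last term is the part of the integral in Eq. (23) with $s'<s$. Because $\gamma>0$, the bracket is $O\big((1+\kappa)(s/t)^{1-\gamma}\big)$. We replace $n$ by $n+1$ and find, for $s\le t_w\le t/2$,
$$|p(v,s)-g(\kappa)|\lesssim\mathcal E\,w_{n+4}(v/s),\qquad \mathcal E\equiv x^{-2}(1+\kappa)^{-n}. \tag{24}$$

*The two-time correlation.* We integrate Eq. (24) over volume, and do the same with Eq. (19) for the final time $t_w$. Since $qt_w^{1-\gamma}=\kappa x^{-2}$, this gives, with $\xi=v/s$,
$$f_t=v\left[g+O\big(\mathcal E\,w_{n+4}(\xi)\big)\right],\qquad f_w=v\left[1+O\big(\kappa x^{-2}w_1(\xi)\big)\right]. \tag{25}$$
Using also $0\le f_w\le v$ and the rapid decay of $g$, we obtain
$$f_tf_w=v^2\left[g+O\big(\mathcal E\,w_{n+4}(\xi)\big)\right].$$
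The weight is integrable against $v^2c$ and $v^{2-\gamma}c$. The initial term of Eq. (12) and the diffusive part of $\mathcal N_s$ therefore give the right-hand side of Eq. (13), with
$$S_0=\int v^2c(v,t_0)\,dv,\qquad \sigma_w=2\int_{t_0}^{t_w}ds\int v^2D(v)\,c(v,s)\,dv. \tag{26}$$
These integrals evaluate to Eq. (14).

It remains to bound the merger part of $\mathcal N_s$. Linear functions have $\Delta_f=0$, so only the error terms of Eq. (25) enter. With $\xi'=u/s$,
$$|\Delta_{f_t}\Delta_{f_w}|\lesssim\mathcal E\,\kappa x^{-2}s^2(1+\xi+\xi')^{n+7}.$$
The measure in Eq. (10) is $\phi s^{-2}e^{-\xi-\xi'}d\xi\,d\xi'$. This part therefore contributes $O\big(\mathcal E\,\phi\kappa x^{-2}(t_w-t_0)\big)$ to $G$. By Eq. (14), $\sigma_wk^2\ge2\Gamma(2-\gamma)\phi\kappa x^{-2}(t_w-t_0)$, so the contribution is $O(\mathcal E\sigma_wk^2)$. This completes the derivation of Eq. (13).

*Exponent and amplitude.* For $\nu>0$ define $J_\nu=\Gamma(\nu)^{-1}\int_0^\infty\kappa^{\nu-1}g(\kappa)\,d\kappa$. We show that
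$$\Gamma(1-\gamma)^{-\nu}\le J_\nu\le\Gamma(2+\nu\gamma). \tag{27}$$
Set $t=1$, so that $q=\kappa$, and average Eq. (18) over $v=Z_s$. Then $I=\int_s^1Z_{s'}^{-\gamma}ds'$, whose mean is at most $\Gamma(1-\gamma)$. Jensen's inequality gives $g\ge e^{-\Gamma(1-\gamma)\kappa}>0$, and hence the lower bound.

For the upper bound, integrate the right side of Eq. (18) against $\kappa^{\nu-1}/\Gamma(\nu)$. The result is $\mathbb E[(1-\gamma)I]^{-\nu}$. Now
$$(1-\gamma)I=\int_s^1(Z_{s'}/s')^{-\gamma}\mu(ds'),\qquad \mu(ds')=(1-\gamma)s'^{-\gamma}ds',$$
and $\mu$ has total mass $1-s^{1-\gamma}$. By convexity of $y^{-\nu}$, the expectation is at most $(1-s^{1-\gamma})^{-\nu}\Gamma(2+\nu\gamma)$. Fatou's lemma for $s\to0$ finishes the proof of Eq. (27).

Integrating Eq. (13) over $\vec k$, with $n>d/2+1$, we find
$$C_{\rm ag}=\frac{1+O(x^{-2})}{(4\pi\Lambda^2)^{d/2}}\left[J_{d/2}\,S_0+\frac d2\,J_{d/2+1}\,\frac{\sigma_w}{\Lambda^2}\right]. \tag{28}$$
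For $t_0/t_w\to0$ only the second term survives. Since $\Lambda=x\Lambda_w$, it gives Eq. (15) with
$$A=d\,\Gamma(2-\gamma)\,(4\pi)^{-d/2}J_{d/2+1}\,\phi\,t_w\Lambda_w^{-d},$$
which is independent of $t_w$. In $d=3$, therefore,
$$\lambda=5,\qquad A=\Gamma(5/3)\sqrt{54/\pi}\;J_{5/2}\,\phi^{5/2},\qquad 1.75<A\phi^{-5/2}<6.46. \tag{29}$$

Equation (28) has two further consequences. First, the ratio of its first term to its second is of order $(\ell_0/\ell_w)^dx^2$ for $t_0\ll t_w$, where $\ell_0=\ell(t_0)$. At fixed $t_w$ the exponent thus crosses over to $d$ at $x\sim(\ell_w/\ell_0)^{d/2}$. This is the two-regime behavior known for critical quenches [9,10], with a crossover scale that diverges in the aging limit.

Second, there is no correction of order $1/x$. The empirical form $x^{-\lambda}e^{-B/x}$, used for other morphologies [6,7,18], can describe the large-$x$ behavior of this model only with $B=0$.

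*An upper bound at any volume fraction.* We now return to spheres of finite size that merge on contact. We assume neither small $\phi$ nor a constant kernel. Here
$$\psi_{\vec k}=\sum_i\chi_i(k)e^{-i\vec k\cdot\vec r_i},$$
where $\chi_i=v_i[1+O(k^2R_i^2)]$ is the Fourier transform of a ball.

A merger changes $\psi(\vec r)$ locally while preserving its zeroth and first spatial moments. The resulting jump of $\psi_{\vec k}$ is therefore $O(k^2)$. Itô's formula gives the exact decomposition
$$\psi_{\vec k}(t)=\psi_{\vec k}(t_0)-i\vec k\cdot\vec M_{\vec k}(t)-k^2Q_{\vec k}(t), \tag{30}$$
$$\vec M_{\vec k}(t)=\int_{t_0}^t\sum_i\chi_ie^{-i\vec k\cdot\vec r_i}\,d\vec r_i.$$
In $\vec M_{\vec k}$, $d\vec r_i$ is the Brownian increment. The quantity $Q_{\vec k}$ is the time integral of $\sum_iD(v_i)\chi_ie^{-i\vec k\cdot\vec r_i}$, plus one local term for each merger. All of these terms stay bounded as $k\to0$.

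We take $S(k,t_0)$ to be bounded and make three scaling hypotheses.

1. Dynamic scaling holds with $\ell\sim t^{1/d}$. The moments of the size distribution scale with $\ell$, and $\ell_w^{-d}G$ has a limit $\hat G(y,x)$ as $t_w\to\infty$ at fixed $x$ and $y=k\ell_w$.
2. The sum $Q$ of local terms has normal fluctuations on large scales: $V^{-1}\langle|Q_{\vec k}(t)|^2\rangle\le{\rm const}\times\ell^{d+4}$ for $k\ell\le1$. The power of $\ell$ is fixed by dimensions.
3. At large $x$, the inverse Fourier transform $\mathcal G$ of $\hat G$ has range $\ell$ and the amplitude of the autocorrelation. That is, $|\mathcal G(r,x)|\le x^{-\lambda}H(r/x)$ with $\int(1+r^2)H(r)\,d^dr<\infty$, where $r$ is in units of $\ell_w$.

The Brownian increments after $t_w$ are uncorrelated with the past. Consequently
$$\frac1V\left\langle\big(\vec k\cdot\vec M_{\vec k}(t)\big)\big(\vec k\cdot\vec M_{-\vec k}(t_w)\big)\right\rangle=2k^2\int_{t_0}^{t_w}ds\int D(v)\,\chi_v(k)^2\,c(v,s)\,dv,$$
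independently of $t$.

In units of $(V\ell_w^d)^{1/2}$, and at fixed $x$, the three terms of Eq. (30) have root-mean-square sizes $o(1)$, $O(y)$ and $O(y^2)$. Applying the Cauchy-Schwarz inequality to all the other products gives
$$\hat G(y,x)=\hat\sigma y^2+O(y^3),\qquad \hat\sigma=\lim_{t_w\to\infty}\sigma_w/\ell_w^{d+2}. \tag{31}$$
Here $\sigma_w$ is given by Eq. (26) with the actual size distribution. The integrand of its time integral scales as $\ell^2$, so $0<\hat\sigma<\infty$.

At $x=1$, Eq. (31) says that $\beta=2$. The link between center-of-mass motion and a $k^2$ structure factor is known [19,20]. What matters here is that the coefficient does not depend on $x$. In real space this is the sum rule
$$\int r^2\,\mathcal G(r,x)\,d^dr=-2d\,\hat\sigma. \tag{32}$$

By hypothesis 3, the left side is at most $x^{d+2-\lambda}\int r^2H\,d^dr$ in magnitude. It can remain a nonzero constant as $x\to\infty$ only if $\lambda\le d+2$. Together with the YRD bound for $\beta=2$, we obtain
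$$\boxed{\frac{d+2}2\le\lambda\le d+2.} \tag{33}$$
These are the FH bounds with $d$ replaced by $d+2$, and the dilute model has the largest allowed exponent.

Additional transport by a gradient current, such as evaporation and condensation through the vapor, only adds a term to $Q$. It leaves Eq. (33) unchanged as long as the hypotheses hold. In particular, the value $d+4$ conjectured for $\beta=4$ [10] does not carry over to diffusing droplets.

*Comparison with molecular dynamics.* In Ref. [6] the autocorrelation falls by about four decades over two decades in $t/t_w$. Its equal-time value is $\phi(1-\phi)$, whereas the tail in Eq. (29) has an amplitude of order $\phi^{5/2}$. The reason is that droplets leave their own positions long before the pattern coarsens.

In $d=3$, the average logarithmic slope between 1 and a large $x$ is therefore
$$\lambda_{\rm eff}\simeq5+\frac{\ln[\phi(1-\phi)/A]}{\ln x}. \tag{34}$$
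The simulations used an overall density of 0.08. Taking the liquid density to be about 0.8 gives $\phi\simeq0.1$. For $t/t_w=100$, the bounds in Eq. (29) then give a fall of 4.0 to 4.5 decades, or
$$6.0\le\lambda_{\rm eff}\le6.8. \tag{35}$$
This interval contains the reported value of 6.6, and no parameter has been fitted.

The approach to the asymptote can be seen explicitly in a simplified model in which every droplet has the diffusivity of the mean droplet. Up to a change of time variable, this is the closed case of Ref. [12]. In $d=3$ one then has $f_t=v\exp[-\frac32k^2(\Lambda^2-\Lambda_s^2)]$, where $\Lambda_s$ is the diffusion length at time $s$, and the merger noise drops out. With $z=\Lambda_s^2/\Lambda_w^2$ and $t_0\to0$, Eq. (12) gives
$$C_{\rm ag}=\frac{8\phi^{5/2}}{\sqrt\pi}\int_0^1\frac{z^{3/2}\,dz}{(x^2+1-2z)^{5/2}}=\sqrt{\frac8\pi}\,\phi^{5/2}\left(\frac{\Theta^3}3-\Theta+\arctan\Theta\right), \tag{36}$$
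where $\Theta^2=2/(x^2-1)$. The instantaneous exponent $\lambda_i=-d\ln C_{\rm ag}/d\ln x$ equals 7.2, 5.8 and 5.3 at $x=1.5$, 2 and 3, respectively. It approaches 5 from above.

Equation (35) is only a consistency check. At $\phi\simeq0.1$ one has $\Lambda\simeq1.3R$, so the system is not very dilute. Lennard-Jones droplets also have inertia and hydrodynamic interactions, which the model omits. In addition, Ref. [6] describes its data as straight on a log-log scale and reports $\beta\lesssim1$. The theory has a steep initial drop, and $\beta=2$ once $S_0$ is negligible and $k\Lambda\ll1$. It accounts for the size of the measured decay, but we have not shown that it reproduces the shape.

## IV. Conclusion

We have obtained the aging exponent for coarsening by Brownian coalescence of dilute droplets. With a constant collision kernel and Stokes-Einstein mobilities, $\lambda=d+2$. The calculation also gives bounds on the amplitude, the order of the leading correction, and the crossover caused by the initial fluctuations. These results are proved for the dilute model of Section II. The reduction of the particle system to that model is the standard expansion [11,15], which we have not justified rigorously.

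At any volume fraction, the absence of drift in the center of mass fixes the second moment of the two-time correlation. Under the three scaling hypotheses of Section III this gives $\lambda\le d+2$. A value near 7 then cannot be the asymptotic exponent of the BS mechanism in $d=3$.

We expect $\lambda=d+2$ to hold also at finite $\phi$ and for the size-dependent Brownian kernel, but in those cases we have only the bounds in Eq. (33). The percolating morphology is outside the scope of this work, because advective transport does not have the form of Eq. (30).

The predictions can be tested directly. For $t_w$ well inside the scaling regime, a plot of $x^5C_{\rm ag}$ against $x^{-2}$ should have a finite, nonzero intercept. The $k^2$ coefficient of $G(k;t,t_w)$ should be independent of $t$, and Eq. (26) gives its value from the droplet sizes and diffusivities. If a slope of 6.6 were to persist at larger $x$, then either the droplets do not move as independent Brownian particles or one of the scaling hypotheses fails.
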